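# Three cops suffice when some vertex has at most twelve non-neighbours

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Graphs are finite and simple. We write n, Δ and c(G) for the order, maximum degree and cop number of G.

**Previous results.** Turcotte and Yvon [4] proved that a connected graph with n ≤ 18 has c(G) ≤ 3. For n = 19 they proved the same unless G is the Robertson graph or Δ ∈ {5,6}. They conjectured that neither degree gives a further exception. For unrestricted n, their degree criterion for c(G) ≤ 3 is n ≤ Δ+10.

For two cops, Baird et al. [1] proved that n ≤ Δ+5 implies c(G) ≤ 2. Char, Maniya and Pradhan reached Δ+6 for 4K₁-free graphs (see [5, Theorem 7]). I know of no stronger results on these questions.

**New results.**

**Theorem 1.** Every connected graph with n ≤ Δ+13 has c(G) ≤ 3.

With [4], three cops therefore suffice whenever n ≤ max{18, Δ+13}. The Robertson graph has n = Δ+15, so the constant 13 is within one of optimal. Theorem 1 also settles the case Δ = 6 of the Turcotte–Yvon conjecture.

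**Corollary.** A connected graph with n ≤ 19 has c(G) ≤ 3, unless it is the Robertson graph or (n,Δ) = (19,5).

The case Δ = 5 of the conjecture is not settled here. The proof of Theorem 1 uses two further new results.

**Theorem 2.** Every connected graph with n ≤ Δ+6 has c(G) ≤ 2. The Petersen graph shows that this is sharp.

**Theorem 3.** The connected 12-vertex graphs with c(G) ≥ 3 are the 163 graphs that retract onto the Petersen graph and the ten graphs listed in Section 4.

We use published computer results from [4], but no new computer calculation.

## 2. Preliminaries

A *retraction* onto an induced subgraph fixes that subgraph pointwise and sends adjacent vertices to equal or adjacent vertices. A *Petersen extension* is a connected graph that retracts onto a copy P of the Petersen graph. We use the following facts.

- **(F1)** [2] If R is a retract of a connected graph G, then c(R) ≤ c(G) ≤ max{c(R), c(G−R)+1}. The cop number of a disconnected graph is here the maximum over its components.
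- **(F2)** [1] If G is connected and v has degree at least n−6, then c(G) ≤ 2 or G−N[v] is a 5-cycle.
- **(F3)** [1], [4, Proposition 3.2] Every connected graph with n ≤ 11 and c(G) ≥ 3 is a Petersen extension.
- **(F4)** [4, Lemma 3.3] Up to isomorphism, exactly 173 connected graphs with n = 12 and Δ ≤ 5 have c(G) ≥ 3.

A vertex z, or a cop on it, *covers* N[z]. A position (y₁,…,y_k; x) has cops on the y_i, the robber on x, and the cops to move. It is *safe* if the robber can evade capture forever.

If c(G) > k, every placement of k cops extends to a safe position. From a safe position, every cop move has a safe reply. We always let the robber play safely, so a forced capture is a contradiction.

## 3. Proof of Theorem 2

Suppose c(G) ≥ 3, and let v have maximum degree. By (F2), G−N[v] is a cycle, which we label by Z₅. Put B = N(v), and τ(b) = N(b) ∩ Z₅ for b ∈ B. We use the following observation repeatedly.

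(∗) If the robber is on b ∈ B, one cop is in N[v], and the other can move so as to cover τ(b), then the cops win.

After a reflection, (v,2;0) is safe. Moving to (v,1) forces the robber to 4. Hence all positions (v,i+2;i) are safe, and every deduction below may be rotated.

If t ∈ B is adjacent to 4, moving from (v,2;0) to (t,1) forces the robber into B. By connectivity, every vertex of Z₅ therefore has a neighbour in B.

Say that b ∈ B has *type i* if τ(b) ⊇ {i,i+2,i+3}. If b has no type, then τ(b) is covered by one vertex of Z₅.

**Case 1: no vertex has a type.** After the move to (t,1), the robber is on a vertex b with 0 ∈ τ(b). By (∗), neither 0 nor 1 covers τ(b), so {3,0} ⊆ τ(b).

By rotation, some t′ ∈ B has {4,1} ⊆ τ(t′) ⊆ {4,0,1}. Choose τ(t′) maximal. Then every τ(b) containing 0 is covered by a vertex of τ(t′). So the robber cannot leave 0 while one cop is on t′ and the other is in N[v].

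From (v,2;0), move the first cop to t′ and the second into B. The second cop then walks through N[v] to 0 and captures the robber.

**Case 2: some vertex has a type.** Let t have type 4. Moving from (v,2;0) to (v,t) forces the robber to stay on 0. The cops can then move to (t′,v) for any t′ ∈ B. This gives:

(a) If type i occurs, then no τ(t′) contains {i,i+1,i+2}.

Also 0 ∉ τ(t). If 3 ∈ τ(t), then t has type 1 as well, contrary to (a). Thus every vertex of type i has τ exactly {i,i+2,i+3}.

From (v,t;0), move to (b₀,t), where b₀ ∈ B is any neighbour of 0. The robber moves to some b ∈ B. By (∗) and (a), b has a type, necessarily 0, 2 or 3. By (∗), neither b₀ nor t covers a vertex of that type. Repeating the argument with b in place of b₀ gives a second such type. Therefore:

(b) If t has type i, then at least two of the types i+1, i+3, i+4 occur in B but not among the neighbours of t.

In particular two consecutive types occur, say 2 and 3. Let t and t′ be any vertices of these respective types, and move from (v,2;0) to (t′,t). Since τ(t) ∪ τ(t′) = Z₅, (∗) forces the robber to a vertex b of type 0. It also shows that no vertex of type 0 is adjacent to t or t′.

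Thus types i+2 and i+3 together imply type i. By (b) for type 3, type 1 or 4 occurs, and hence all five types occur. By (a), every vertex without a type has |τ| ≤ 2.

With the robber on b, move the cop on t to 2. The robber must move to some b′ ∈ B with 2 ∉ τ(b′). Every pair in {0,1,3,4} is covered by 1, 2, 3, or a vertex of type 0, 2 or 4. The cop on 2 can move to any of these.

By (∗), b′ has type 1 or 3. There are no edges between types 0 and 3, so b′ has type 1. Moving the cop on t′ to 3 instead shows in the same way that b has a neighbour of type 4. This contradicts (b) for b. ∎

## 4. Proof of Theorem 3

The ten graphs are as follows.

- **E.** Take edges e₁, e₂ of P such that no edge meets both. Add adjacent vertices m₁, m₂, and join m_i to both ends of e_i.
- **D₈.** Take the cycle Z₈ and vertices g₀,…,g₃. Join i to g_(i mod 4), and add g₀g₂ and g₁g₃.
- **D₉.** Take the cycle Z₉ and vertices g₀, g₁, g₂. Join i to g_(i mod 3).
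- **K.** The vertices are h_i, p_i for i ∈ Z₆. The edges are h_i h_(i+1), h_i p_i, p_i p_(i+2) and p_i p_(i+3).
- **C.** The circulant on Z₁₂ with differences ±1, ±4.
- **Q₀, Q₁, Q₂.** The circulant on Z₁₂ with differences ±2, ±3, together with zero, one or both of the *chords* {1,7}, {4,10}.
- **L.** The vertices are the ordered pairs ij of distinct elements of {1,2,3,4}. Two pairs are adjacent if they agree in a coordinate or are reverses of each other.
- **R.** Take the pairs ij ∈ Z₃², adjacent when they agree in a coordinate. Add a triangle d₀d₁d₂, and join ij to d_(i−j).

### These graphs need three cops

The robber evades two cops inside a nonempty set W if the following holds.

(W) For all x ∈ W, y ∈ N(x) and z ≠ x, some neighbour of x in W is covered by neither y nor z.

For E take W = V(P). Each vertex other than x covers at most one neighbour of x in P. For the other nine graphs take W to be the whole vertex set. In the checks below, covering vertices are different from x.

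- D₈ and D₉ are cubic of girth 5.
- In K, h_i lies on no cycle shorter than 5. For x = p₀, a vertex covering h₀ covers no other neighbour of x, and no vertex covers all of p₂, p₃, p₄.
- In C, for x = 0, each vertex covers at most two neighbours. Only 4 and 8 among the neighbours cover two, namely {4,8}. No vertex covers {1,11}.
- In Q_k, a vertex x ≢ 1 (mod 3) lies in no triangle, and no vertex covers three of its neighbours. Let x ≡ 1 (mod 3). Covering both x+2 and x−2 takes two vertices, both ≢ 1 (mod 3). Then y = x±2 covers neither of x±3, and z covers at most one.
- L and R are 5-regular, and no edge lies in two triangles. If x lies in two triangles, covering the four corresponding neighbours forces y and z into these triangles, leaving the fifth neighbour uncovered. For x = d_i in R, one of y, z must be another d_j, and the other covers at most two of the remaining three neighbours.

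In the order listed, the graphs have 20, 18, 18, 21, 24, 24, 25, 26, 30, 30 edges. The graph D₉ has three vertices pairwise at distance 3, and D₈ does not. The graphs C, Q₀, L, R have 4, 0, 8, 7 triangles. So the ten graphs are pairwise non-isomorphic.

None is a Petersen extension. If f retracts a 12-vertex graph onto P, with outside vertices m₁ and m₂, then N(m₁) ⊆ N[f(m₁)] ∪ {m₂}. So (W) fails for the whole vertex set. In E, the only induced Petersen graph is P, and a retraction would send each m_i to an end of e_i, which is impossible.

### Counting Petersen extensions

Call S ⊆ V(P) *dominated* if S ⊆ N[a] for some a. The nonempty dominated sets are 10 singletons, 15 edges, and 80 sets containing at least two neighbours of a unique *centre* a. They form six orbits under Aut(P) = S₅.

Add vertices m₁, m₂ to P, with dominated neighbourhoods S₁, S₂ in P. The resulting graph has Δ ≤ 5. We count these configurations up to Aut(P) and the exchange of m₁ and m₂. The number φ(g) of nonempty dominated sets fixed by g ∈ S₅ is as follows.

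| cycle type | 1 | 2 | 2·2 | 3 | 3·2 | 4 | 5 |
|---|---|---|---|---|---|---|---|
| class size | 1 | 10 | 15 | 20 | 20 | 30 | 24 |
| φ | 105 | 27 | 13 | 3 | 3 | 1 | 0 |

If m₁ and m₂ are non-adjacent, any two nonempty dominated sets give a Petersen extension. By Burnside's lemma, the number of orbits is

(1/120) Σ_g (φ(g)² + φ(g²))/2 = 102.

If m₁ and m₂ are adjacent, a retraction exists except for the following pairs:

- two edges such that no edge meets both: 1 orbit;
- a set with centre a and an edge disjoint from N[a]: (8+4)/2 = 6 orbits;
- sets with distinct non-adjacent centres: (64+16+8+8)/4 = 24 orbits.

The last two counts apply Burnside's lemma to the stabiliser of the centre and edge, and of the pair of centres. We may now also take S₂ = ∅. This gives 102−31+6 = 77 orbits.

Keep only the configurations with the following property.

(†) If m₁ ∼ m₂ and S_i ⊇ N(a), then a ∈ S_(3−i).

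A discarded configuration is determined by S_i ∈ {N(a), N[a]} and the dominated set S_(3−i) ∪ {a}, rooted at a. There are eight orbits of rooted dominated sets. So at least 102+77−16 = 163 orbits remain.

These give non-isomorphic graphs. To prove this, suppose one graph contains copies P and P′ that both give retained configurations. We find an automorphism taking P to P′.

Suppose P′ replaces one vertex a by m₁. Then a and m₁ have the same neighbours in P−a. Applying (†) to both copies gives m₂ ∼ a if and only if m₂ ∼ m₁. So (a m₁) is an automorphism.

Suppose P′ replaces a, b by m₁, m₂. The graph P−{a,b} has a unique completion by two vertices to a cubic graph of girth 5, since vertices at distance at most two cannot receive a new common neighbour. So we may assume that a ↦ m₁, b ↦ m₂ defines an isomorphism P → P′.

If a ≁ b, then m₁ ≁ b and m₂ ≁ a, because S₁ and S₂ are dominated. If a ∼ b, then (†) gives m₁ ∼ b if and only if m₂ ∼ a. In both cases (a m₁)(b m₂) is an automorphism.

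We have found at least 163+10 graphs with Δ ≤ 5 and c(G) ≥ 3. By (F4), these are all of them. Theorem 2 excludes Δ ≥ 6. ∎

## 5. Proof of Theorem 1

Suppose that c(G) ≥ 4 and that G−N[u] has at most 12 vertices. Some component H of G−N[u] has c(H) ≥ 3, and hence has at least ten vertices. Any other components retract to u and can be deleted by (F1).

So assume H = G−N[u]. By (F3) and Theorem 3, H is a Petersen extension or one of the ten graphs. We exclude each possibility.

### 5.1 Two tools

Put A = N(u), and τ(t) = N(t) ∩ V(H) for t ∈ A. A vertex of H is *exposed* if it has a neighbour in A. At least one vertex is exposed. Unless stated otherwise, one cop stays on u, and (y,z;x) abbreviates (u,y,z;x).

**The blocker.** Cops on u and t ∈ A can move to t′ and u, for any t′ ∈ A. In effect, a cop in A can jump anywhere in A while u remains occupied. We call this cop a *blocker*. On each move it can *block*, that is cover, any chosen exposed vertex. This exchange move appears in [1].

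The second tool abstracts an argument of [4, Section 4].

**Lemma 4.** Suppose two cops can move to y, z from a safe position with the robber on x ∈ V(H). Suppose y, z and some t ∈ A cover N_H[x]. Then x has a neighbour w ∈ A such that no pair y′ ∈ N[y], z′ ∈ N[z] covers τ(w).

*Proof.* Move the three cops to t, y, z. The robber must move to some w ∈ A. He must then have a reply to the move u, y′, z′. ∎

We call this *pushing out at x with (y,z)*.

Call x → x′ *forced* if, from a safe position, two cops can move within H so as to cover N_H[x]∖{x′}. By Lemma 4, if x′ is exposed then so is x. Hence all vertices are exposed whenever the forced moves form a strongly connected digraph on V(H).

### 5.2 Petersen extensions and E

First let f retract H onto P, and put M = V(H)∖V(P), so |M| ≤ 2. Choose a path a o b in P containing f(M). Let d be the third neighbour of o. Label the hexagon P−N[o] as h₀,…,h₅ so that

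d ∼ h₀,h₃; a ∼ h₁,h₄; b ∼ h₂,h₅.

Put T = {d,h₀,…,h₅}.

The robber's *shadow* is his image under f. If the shadow is in T, it is his actual position.

Suppose the cops are to move, one is in N[u], and another, on P, covers the shadow. Then the cops win: the first goes to u, the second follows the shadow, and the third catches the robber in M. We may therefore describe play in terms of the shadow.

We recall the chase from [4]. Write P with outer cycle α_i and inner vertices β_i, where β_i ∼ α_i, β_(i±2). Cops on β_j, β_(j+1) cover all inner vertices, and can move to any pair β_k, β_(k+1). If the shadow is on α_k, that move sends it to α_(k−1).

So (β₁,β₂;α₀) is safe for every such labelling. This has two consequences.

1. A position (y,z;x) is safe whenever x, y, z ∈ V(P) are distinct, pairwise non-adjacent, and have no common neighbour. Indeed, Aut(P) is transitive on these triples [4, Lemma 4.2].
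2. The cops can reach any two neighbours of any prescribed shadow, by moving to (α₁,β₀).

By the second consequence and the argument of Lemma 4, a vertex of T with an exposed neighbour in T is exposed. So all or none of T is exposed. If none is, mapping N[u] to o extends f to a retraction of G. Since c(G−P) ≤ 2, this contradicts (F1).

Thus all of T is exposed. Push out at d with (o,h₀), and then move the cops to u, o, d. The robber must go from w to one of h₁, h₂, h₄, h₅. By symmetry, assume that w is adjacent to d and h₁.

From the safe position (d,h₅;a), move to (w,h₄). The shadow goes to o. Now let the cop on P follow it through a, o, b, while the blocker blocks d, h₂, h₄ in turn. The shadow goes to b, h₅, h₀. Finally, the move to (w,h₅) leaves no safe reply.

**The graph E.** Label P so that e₁ = ah₁ and e₂ = bh₅. A robber on m_i loses under these three conditions:

- one cop is in N[u];
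- a second cop covers an end of e_i;
- the third cop is on P, or is a blocker and all of T is exposed.

Indeed, the first two cops go to u and an end of e_i, while the third covers an end of e_(3−i). The robber must go to m_(3−i). The third cop then steps onto e_(3−i) and traps him.

The vertices o, h₀, h₂, h₄ are each adjacent to both e₁ and e₂, and every 5-cycle of P contains one of them. Start the chase with a cop on such a vertex. Then the robber cannot start in M = {m₁,m₂}.

Nor can he enter M in any of the play above. Whenever he moves from P, he is adjacent to a cop on P. When he moves from w, there are cops on u, o, d.

So the same proof applies, except for the retraction used when no vertex of T is exposed. In that case, by symmetry, some t ∈ A is adjacent to a vertex e ∈ {a,m₁}. With the robber on h₅, move the three cops to t, h₄, b. He must go to h₀, where the move to e, h₅, o traps him.

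### 5.3 The graphs D₈ and D₉

Let k = 4 for D₈ and k = 3 for D₉, and read the indices of g modulo k. Start the cops on g₀, g₁.

In D₈, the robber is on 2, up to symmetry. The moves (4,1), (4,2) send him to g₂ and then 6. Now move to (5,2).

In D₉, he is on 2 or g₂, up to symmetry. Move to (g₀,1) or (6,1), respectively. He goes to g₂ or 8. If he is on g₂, the move (6,2) sends him to 8. Now move to (7,2).

In both cases the cops have reached (i−1,i+k) with the robber on i. This forces i → i+1 and can be repeated. So all positions (i−2,i+k−1;i) are safe.

From such a position, (i−1,i+2) forces the robber to g_i, and then (i,i+2) forces him back to the cycle. Thus all vertices are exposed.

Push out at 0 with (−1,k). Then 0 and 4 do not cover τ(w). Every vertex at distance more than two from 0 lies in N[4]. Hence τ(w) contains two neighbours of some vertex z. Let p be the third neighbour of z in H.

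From (−2,k−1;0), move one cop to −1 and the other into A. The first cop now follows the robber, who must make a non-backtracking walk. The blocker dictates each step after the first.

In a connected cubic graph, every directed edge can be reached from every other by a non-backtracking walk [3, §4.2]. Steer the robber along pz. The move to (w,p) then traps him.

### 5.4 The graph K

With cops on p₀, p₃, the robber is on h₁, up to symmetry. Moving to (p₂,p₁) sends him to h₀. From (p₁,p₂;h₀), moving to (p₁,p₀) sends him to h₅. So all positions (p_(i+1),p_(i+2);h_i) are safe.

From (p₁,p₂;h₀), the move (h₁,p₅) forces him to p₀. Moving back forces him to h₀. Thus all vertices are exposed, and (h₁,p₅;p₀) and its rotations are safe.

Call i *good* if some safe position has the robber on p_i, a blocker, and a cop adjacent to p_(i+2) or p_(i−2). Moving that cop onto this vertex leaves the robber only h_i and p_(i+3).

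- Blocking h_i shows that i+3 is good.
- Blocking p_(i+3), and then moving to p_i, shows that no τ(t) contains both h_(i−1) and h_(i+1).

For every j, one of j±2 is good. To see this, start from (p_(j+1),p_(j+2);h_j), and move one cop to h_(j+1) and the other into A. If the robber avoids p_j, drive him round the hexagon and then to p_j. Now move to h_j and block p_(j+3).

So at most one residue class modulo 3 is not good. Rotate so that 1, 2, 4, 5 are good.

Push out at h₀ with (p₀,p₁). For each j ∈ {1,3,5}, the reachable pair (p₀,p_j) covers h₀, h_j and every p_i. Since 1 and 5 are good, τ(w) contains neither h₂ nor h₄. It therefore contains two of h₁, h₃, h₅. Since 2 and 4 are good, these are h₁ and h₅, so 0 is not good.

But from (h₁,p₅;p₀), the move (w,p₂) sends the robber to p₃. So 3 is good, and hence 0 is good, a contradiction.

### 5.5 The graph C

Cops on 3, 9 cover everything except 0 and 6, so we may assume (3,9;0) is safe. Moving to (4,10) forces the robber to 1. Repeating this shows that all vertices are exposed.

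Push out at 0 with (3,9). The set τ(w) meets every set in the second row below.

| cops | 11,5 | 4,10 | 2,8 | 4,9 | 3,8 |
|---|---|---|---|---|---|
| uncovered | 2,8 | 1,7 | 5,11 | 2,6,7,11 | 1,5,6,10 |

We claim that τ(w) contains a pair z−1, z+1. Otherwise, since 0 ∈ τ(w), it omits 2 and 10, contains 8, and omits 6. The last four columns then force it to contain {1,11} or {5,7}, a contradiction.

From (3,9;0), move one cop to 4 and the other into A. When the robber is on x, the first cop moves to x+4, leaving him only x±1. The blocker steers him to z and then jumps to w.

### 5.6 The graphs Q₀, Q₁, Q₂

Multiplication by 7 is an automorphism that fixes all even vertices. Let S_x denote the position (x+4,x+8;x). From S_x, moving to x+6 and x∓2 forces x → x±2 and gives S_(x±2).

With cops on 2, 6, the robber is on 10 or, up to symmetry, on 1. In the latter case the moves (4,8), (4,5), (6,2) send him to 3, 0, 10. So S₁₀ is safe. This argument works for any choice of chords, so it can be shifted by 3. Hence every S_x is safe.

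It follows that one parity class Z is entirely exposed. We relabel by translations and reflections as convenient, keeping Z even. Chords still have the form {x,x+6}, and at most one lies in Z.

For p ∈ Z and x = p±2, call the arc p → x *live* if (t,p+6;x) is safe for some t ∈ A.

From S_x, move one cop to x+6 and the other into A, and then block x if the robber stays there. This gives a live arc. Every live arc into x is followed by a live arc out of x: move to x+6 and block x. We also have:

(D) If a live arc ends at x, then no τ(t) contains x−2, x+2 and one of x±3.

Indeed, the move (t,x+6) would cover all neighbours of x. The second cop could then step to the other of x±3 and trap the robber.

**Claim.** Suppose 10 → 0 is live and some live arc ends at 10. Then 0 → 2 is live.

If 0 ∼ 6, move to 6 and block 10. Otherwise, push out at 0 with (2,6), starting from S₀. Write τ = τ(w).

Each of the pairs (0,8), (2,6), (11,3), (5,9) covers all vertices outside {1,4,7,10} and a different member of this set. The pair (0,4) covers all vertices outside {5,8,11}. Therefore:

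(Q) τ contains 0, at least two of 1,4,7,10, and at least one of 5,8,11.

We show that 10 ∈ τ. Suppose not. Then τ contains 1 or 7, so 8 ∉ τ by (D) at 10. The pairs (0,4), (2,4), (4,3), (4,9) show that τ meets each of

{5,11}, {3,9}, {9,11}, {3,5}.

So τ contains {3,11} or {9,5}. By symmetry assume the former. There are three cases.

- **4 ∈ τ.** From (t,4;0), the move (w,7) sends the robber to 2. Then (w,5) traps him.
- **1,7 ∈ τ and 4 ∼ 10.** From (t,4;0), the move (w,4) sends him to 9. Then (w,6) traps him.
- **1,7 ∈ τ and 4 ≁ 10.** Take a live arc into 10. The blocker jumps to w, covering 0,1,7. The other cop, on 2 or 6, moves to cover 8 and then steps onto 8, trapping him.

Thus 10 ∈ τ. The move (w,6) from (t,4;0) now proves the claim.

Since two consecutive live arcs exist, the claim shows that, after a reflection, all arcs x → x+2 in Z are live. Translate so that the chord in Z, if any, is {2,8}. The proof of the claim gives w satisfying (Q) with 10 ∈ τ.

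In the safe position (t,2;10), the cop on 2 can cover any two of 8,1,7 by moving to 4, 5 or 11. Since w covers 0 and 10, the set τ contains none of 8,1,7. By (Q), it contains 0, 4 and one of 5,11. This contradicts (D) at 2.

### 5.7 The graphs L and R

Every t ∈ A satisfies |τ(t)| ≤ 6. Otherwise Theorem 2 lets two cops win on the 13-vertex graph induced by V(H) ∪ {t}, while the third stays on u.

**The graph L.** If {i,j,k,l} = {1,2,3,4}, cops on jk and li cover everything except ij and kl. Denote the position (jk,li;ij) by the word ijkl. We may assume that 1234 is safe.

The moves (13,42), (32,14), (32,41) force the positions 2134, 2143, 1324. These permutations generate S₄. So all 24 positions are safe and all vertices are exposed.

Push out at 12 with (23,41). Then τ = τ(w) contains 12 and meets every uncovered set below.

| cops | uncovered | cops | uncovered |
|---|---|---|---|
| 32,41 | 13,24 | 13,43 | 21,24,32 |
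| 23,14 | 42,31 | 24,14 | 31,43,32 |
| 13,31 | 24,42 | 13,41 | 24,34,32 |
| 24,42 | 13,31 | 13,14 | 21,42,32 |
| 21,43 | 14,32 | 21,41 | 13,34,32 |
| 13,42 | 21,34 | 21,14 | 42,43,32 |
| 32,14 | 21,43 | | |

By the left half, τ contains {13,42} or {24,31}. It also contains 14 or 32, and it contains 21 or both 34 and 43.

Suppose 32 ∉ τ. Then τ contains 12, 14 and one of the two pairs. For the pair {13,42} use the first three rows on the right, and for {24,31} use the last three. Together with the last two rows on the left, they require three further vertices. This contradicts |τ| ≤ 6.

So 32 ∈ τ. The automorphism ij ↦ π(j)π(i), where π = (1 2)(3 4), preserves the position and exchanges 32 and 14. Hence 14 ∈ τ as well, and the sixth vertex is 21.

If the pair is {24,31}, then u, w, 43 cover G, which is impossible. Therefore τ = N_H[12].

The same holds at every vertex of H. So a blocker traps the robber in one move, wherever he starts.

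**The graph R.** Cops on ij and d_(i−j) cover everything except the other two pairs with coordinate sum i+j. Call the resulting positions *standard*. They are all equivalent under automorphisms, so assume (12,d₂;00) is safe.

The moves (10,d₁), (d₂,01), (02,d₁), (d₂,20) force standard positions at 01, 10, 20, 02. So every vertex of Z₃² has a safe standard position. Also (10,01) forces the robber to d₀, and then (d₁,01) forces him to 22. Thus all vertices are exposed.

Push out at 00 with (12,d₂), and put τ = τ(w). The cops can reach ij and d_(i−j) for every ij with i+j ≠ 0. Hence τ contains 00, two of {01,10,22}, and two of {02,20,11}. It also meets every uncovered set below.

| cops | uncovered | cops | uncovered |
|---|---|---|---|
| 10,01 | 22,d₀ | d₂,d₀ | 10,02,21 |
| 02,20 | 11,d₀ | 12,d₀ | 01,20,21 |
| 22,01 | 10,d₁ | 10,d₀ | 01,02,21 |
| 11,20 | 02,d₁ | 02,d₀ | 10,20,21 |
| 12,01 | 20,d₀,d₁ | 11,01 | 20,22,d₁ |
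| 12,20 | 01,d₀,d₁ | | |

If τ contains neither d₀ nor d₁, the left half gives |τ| ≥ 7. So the sixth vertex is d₀ or d₁, and 21 ∉ τ.

The first four rows on the right now give {10,01} ⊆ τ or {02,20} ⊆ τ. By the symmetry (i,j) ↦ (−j,−i), assume the former. Then 22 ∉ τ, so d₀ ∈ τ and d₁ ∉ τ. The table gives 02, 20 ∈ τ. Thus τ = N_H[00].

The same holds at every vertex of Z₃². With cops on u, on d₀ and in A, the robber therefore has no safe starting vertex.

Every possibility for H has been excluded. This proves Theorem 1. ∎

The Corollary follows from Theorem 1 and [4, Theorems 7.1 and 7.3].
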